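\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}

\title[Forgetting Times]{Forgetting Times of Particle Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the time needed for a bootstrap particle filter with $N$
particles to forget its initial state in total variation. For almost
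every realization of a stationary ergodic environment there is a
cutoff at time $(\log N)/(2\gamma)$, where $\gamma$ is the stability
exponent of the exact filter. We also find the distance at all times,
up to a vanishing error, in terms of the asymptotic variance of the
algorithm. A logarithmic bound was previously known under a strong
mixing assumption. We replace that assumption by a moment condition
which holds for linear Gaussian, stochastic volatility and Poisson
count models. In the linear Gaussian case $e^{-\gamma}$ is the spectral
radius of the closed-loop Kalman matrix.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Feynman--Kac model} on a Polish space $E$ consists of positive
functions $G_t$ and Markov kernels $M_t$, for $t\geq1$. These act on
probability measures by
\[
 \Phi_t(\mu)=\frac{\mu Q_t}{\mu(G_t)},\qquad\text{where}\quad
 Q_t(x,dy)=G_t(x)M_t(x,dy).
\]
In a hidden Markov model, $M_t$ is the transition kernel of the signal,
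$G_t$ is the likelihood of the latest observation, and the recursion
$\mu_t=\Phi_t(\mu_{t-1})$ is the \emph{exact filter} in predictive
form. The \emph{bootstrap particle filter} \cite{GSS,DM} is the Markov
chain $X_t=(X^1_t,\dots,X^N_t)$ on $E^N$ in which, given $X_{t-1}$, the
coordinates of $X_t$ are independent with common law
$\Phi_t(N^{-1}\sum_i\delta_{X^i_{t-1}})$. The same chain is the
Wright--Fisher model with fitness $G_t$ and mutation kernel $M_t$.

Karjalainen, Lee, Singh and Vihola \cite{KLSV} proved that this chain
forgets its initial state in $O(\log N)$ steps, and showed by an
example that the order cannot be improved. They assume \emph{strong
mixing}, that is, uniform positive upper and lower bounds on the
functions $G_t$ and on the densities of the kernels $M_t$. This
excludes even the linear Gaussian model. The stability results that
dispense with strong mixing, such as \cite{Whiteley,DMO,DGJ}, concern
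the errors of particle averages rather than the joint law of the
particles. Two problems therefore remain: to prove logarithmic
forgetting without strong mixing, and to find the actual forgetting
time of a given model. We solve both for models driven by a stationary
ergodic environment, such as a stationary sequence of observations,
under a moment condition (Hypothesis~\ref{hyp}).

Let $\eta_t=\Phi_t(\eta_{t-1})$ be the stationary version of the exact
filter. Fix $B\geq2$, and let $\cB$ be the set of probability densities
$f\leq B$ relative to $\eta_0$. For $f\in\cB$, write $\mu^f_n$ for the
exact filter started at $f\eta_0$, and $P^f_{N,n}$ for the law of
$X_n$, given the environment, when the initial particles are drawn
independently from $f\eta_0$. Put
\[
 d_N(n)=\sup_{f,f'\in\cB}\nm{P^f_{N,n}-P^{f'}_{N,n}}_{TV},\qquad
 t_N(\varepsilon)=\min\{n:d_N(n)\leq\varepsilon\}.
\]
Deterministic initial configurations are treated in
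Remark~\ref{rem:starts}.

\begin{theorem}\label{thm:A}
Under Hypothesis~\ref{hyp} there is a constant $\gamma\in(0,\infty]$
such that, almost surely,
\[
 \lim_{n\to\infty}\frac1n\log\sup_{f,f'\in\cB}
 \nm{\mu_n^f-\mu_n^{f'}}_{TV}=-\gamma
\]
and, for every $\varepsilon\in(0,1)$,
\[
 \lim_{N\to\infty}\frac{t_N(\varepsilon)}{\log N}=\frac1{2\gamma}.
\]
\end{theorem}

The second theorem describes the transition itself. For
$\varphi\in L^2(\eta_n)$ let
\[
 \sigma_n^2(\varphi)=\sum_{s=0}^n\int
 \left(\frac{Q_{s+1}\cdots Q_n(\varphi-\eta_n(\varphi))}
 {\eta_s(Q_{s+1}\cdots Q_n1)}\right)^2d\eta_s .
\]
This is the variance in the central limit theorem of Del Moral and
Guionnet \cite{DG} for the particle estimate of $\eta_n(\varphi)$.
Define
\[
 D_n(f,f')=\sup_{\varphi\text{ nonconstant}}
 \frac{\mu_n^{f'}(\varphi)-\mu_n^f(\varphi)}{\sigma_n(\varphi)},
 \qquad D_n=\sup_{f,f'\in\cB}D_n(f,f').
\]

\begin{theorem}\label{thm:B}
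If Hypothesis~\ref{hyp} holds and $\gamma<\infty$, then almost surely
\[
 \lim_{N\to\infty}\ \sup_{n\geq0}\,
 \Bigl|d_N(n)-\erf\Bigl(\sqrt{N/8}\,D_n\Bigr)\Bigr|=0 .
\]
\end{theorem}

The constant $\gamma$ is the gap between the two leading Lyapunov
exponents of a product of random operators. For finite state spaces,
the connection between this gap and the stability of the exact filter
is due to Atar and Zeitouni \cite{AZ}. A cutoff time of the same form
was found by Crane and Lalley \cite{CL} for cut-and-paste chains on
finitely many colors. There the coordinates are independent given the
environment, whereas particles interact at every step.

Both theorems rest on writing the particle filter as a randomized
function of an array of independent samples from the measures $\eta_t$.
After order $\log N$ steps, the density from which the particles are
drawn equals the exact filter plus a linear statistic of the array, up
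to an error much smaller than $N^{-1/2}$. This statistic does not
depend on the initial law. Consequently a change of the initial law can
be reproduced by a small change in the law of the array, and the
cheapest such change has size $\sqrt N D_n(f,f')$.

Section~\ref{sec:tv} contains three estimates for independent samples,
and section~\ref{sec:model} states the hypothesis and constructs the
array. The operator products are studied in section~\ref{sec:products}.
The two theorems are proved in section~\ref{sec:forget}, and
section~\ref{sec:hmm} verifies the hypothesis for hidden Markov models.

\section{Preliminaries: Total Variation and Sampling Error}\label{sec:tv}

In this section $\eta$ is a probability measure on $E$, densities are
relative to $\eta$, and $\nm{\cdot}_r$ is the norm of $L^r(\eta)$. Here
and later, $\nm{\cdot}$ is the $L^2$ norm or the associated operator
norm. The first lemma plays the part of the comparison of multinomial
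samples in \cite[Section 2]{CL}, but needs no lower bound on the
densities.

\begin{lemma}\label{lem:product}
For any probability densities $g,g'\in L^2(\eta)$,
\[
 \nm{(g\eta)^{\otimes N}-(g'\eta)^{\otimes N}}_{TV}^2
 \leq 2N\,\nm{g-g'}\,\bigl(\nm{g-g'}+\nm{g-1}\bigr).
\]
\end{lemma}

\begin{proof}
Let $h=\int(\sqrt g-\sqrt{g'})^2d\eta$. The Hellinger affinity is
multiplicative, so the left side is at most $1-(1-h/2)^{2N}\leq Nh$. On
$\{g\geq1/2\}$ the integrand of $h$ is at most $2(g-g')^2$. The
complement has measure at most $4\nm{g-1}^2$, and there the integrand
is at most $|g-g'|$. Apply the Cauchy--Schwarz inequality.
\end{proof}

For a probability density $g$, let $J_g(w,\cdot)$ be the Markov kernel
that keeps $w$ with probability $\min(1,g(w))$, and otherwise redraws
it from the law proportional to $(g-1)_+\eta$. Then $\eta J_g=g\eta$;
this is the usual maximal coupling.

\begin{lemma}\label{lem:kernel}
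If $\eta(\psi)=0$ and $\nm\psi_\infty\leq1$, then $((1+\psi)\eta)J_g$
has density $g+\psi+r$, where $|r|\leq\nm\psi_\infty|g-1|$.
\end{lemma}

\begin{proof}
We may assume $g\neq1$. The density is
$(1+\psi)\min(1,g)+(1+c)(g-1)_+$, where $c$ is the average of $\psi$
with weight $(1-g)_+$. Thus $r=c(g-1)_+-\psi(1-g)_+$.
\end{proof}

\begin{lemma}\label{lem:sampling}
Let $p>2$ and $\alpha=1-2/p$. Let $V$ map $E$ into a separable Hilbert
space with norm $|\cdot|$, and suppose that $\eta(|V|^p)\leq L^p$. Let
$g=u+e$ be a probability density, where $u\leq U$ for a constant
$U\geq1$ and $e\in L^2(\eta)$. Let $(W^i,X^i)_{i\leq N}$ be independent
pairs with law $\eta(dw)J_g(w,dx)$, and put
\[
 \zeta=\frac1N\sum_iV(X^i)-\eta(gV),\qquad
 \zeta^\circ=\frac1N\sum_iV(W^i)-\eta(V).
\]
Then $\EE|\zeta^\circ|\leq LN^{-1/2}$ and
\[
 \EE|\zeta-\zeta^\circ|\leq
 2L\sqrt{U/N}\,\nm{g-1}_1^{\alpha/2}+4L\,\nm e^{1+\alpha}.
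\]
\end{lemma}

\begin{proof}
The first bound follows by computing the second moment. On the set
$F=\{g>2U\}$ we have $e\geq1$ and $g\leq2e$, so $\eta(F)\leq\nm e^2$.
Write $V(X)-V(W)=V'+V''$, where $V''=V(X)$ if the point is redrawn and
lands in $F$, and $V''=0$ otherwise. H\"older's inequality gives
\begin{align*}
 \EE|V''|&\leq2\int_F|V|\,e\,d\eta
 \leq2L\nm e\,\eta(F)^{\alpha/2}\leq2L\nm e^{1+\alpha},\\
 \EE|V'|^2&\leq2\int_{F^c}|V|^2|g-1|\,d\eta
 \leq2L^2(2U)^{1-\alpha}\nm{g-1}_1^\alpha .
\end{align*}
The centered average of the $V''$ has expected norm at most
$2\EE|V''|$, and that of the $V'$ at most $(\EE|V'|^2/N)^{1/2}$.
\end{proof}

\section{Preliminaries: The Model and the Reference Array}\label{sec:model}

\subsection{Stationary environments}
We suppose that $(G_t,M_t,\eta_{t-1})_{t\geq1}$ is obtained by
evaluating fixed measurable functions along an orbit of an ergodic
probability-preserving transformation, that $\eta_{t-1}(G_t)<\infty$,
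and that $\eta_t=\Phi_t(\eta_{t-1})$. The orbit is the
\emph{environment}, and the words ``almost surely'' refer to it. A
constant environment is allowed.

\begin{hypothesis}\label{hyp}
For every $x$ the measure $M_t(x,\cdot)$ is equivalent to $\eta_t$.
Moreover, for some $p>2$ the positive kernels
\[
 k_t(x,y)=\frac{G_t(x)}{\eta_{t-1}(G_t)}\,
 \frac{dM_t(x,\cdot)}{d\eta_t}(y)
\]
have norms $L_t=\nm{k_t}_{L^p(\eta_{t-1}\otimes\eta_t)}$ satisfying
$\EE\log L_1<\infty$.
\end{hypothesis}

This hypothesis is in force until the end of section~\ref{sec:forget},
and $\alpha=1-2/p$. Norms and inner products of functions at time $t$
are taken with respect to $\eta_t$. Define
\[
 K_tu(y)=\int k_t(x,y)u(x)\,\eta_{t-1}(dx),\qquad
 K_{s,t}=K_t\cdots K_{s+1},\qquad K_{t,t}=I.
\]
The identity $\eta_t=\Phi_t(\eta_{t-1})$ says that $K_t1=1$. Thus $K_t$
is a Markov operator and $L_t\geq1$. By H\"older's inequality, with
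$1/p+1/p'=1$,
\begin{equation}\label{eq:smooth}
 \nm{K_tu}_p\leq L_t\nm u_{p'}\leq L_t\nm u,\qquad
 \nm{K_t^*v}_p\leq L_t\nm v .
\end{equation}
The exact filter $\mu_t^f$ has density
\[
 \bar f_t=K_{0,t}f/z_t,\qquad\text{where}\quad z_t=\eta_t(K_{0,t}f).
\]

\subsection{Construction of the particle filter}\label{ssec:array}
Fix the environment. The \emph{reference array} $W=(W^i_t)$ consists of
independent random variables, with $W_t^i\sim\eta_t$ for
$1\leq i\leq N$. Set $g_0=f$. Given $g_t$, draw
$X^i_t\sim J_{g_t}(W^i_t,\cdot)$ independently over $i$, and put
\[
 \hat g_{t+1}=\frac1N\sum_ik_{t+1}(X_t^i,\cdot),\qquad
 g_{t+1}=\frac{\hat g_{t+1}}{\eta_{t+1}(\hat g_{t+1})} .
\]
Given everything up to time $t-1$, the $X_t^i$ are independent with law
$g_t\eta_t$, and $g_t\eta_t=\Phi_t(N^{-1}\sum_i\delta_{X^i_{t-1}})$.
Hence $X_n$ has law $P^f_{N,n}$. Define
\[
 \zeta_t=\hat g_t-K_tg_{t-1},\qquad
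 \zeta_t^\circ(W)=\frac1N\sum_ik_t(W^i_{t-1},\cdot)-1,\qquad
 Z_t=\prod_{s=1}^t\eta_s(\hat g_s).
\]
Conditionally on $g_{t-1}$, Lemma~\ref{lem:sampling} applies to
$\zeta_t$ and $\zeta_t^\circ$, with $V(x)=k_t(x,\cdot)\in L^2(\eta_t)$
and $L=L_t$. Since $Z_tg_t=K_t(Z_{t-1}g_{t-1})+Z_{t-1}\zeta_t$, we have
the standard decomposition of the unnormalized filter (cf.\ \cite{DM}):
\begin{equation}\label{eq:decomp}
 Z_tg_t=K_{0,t}f+\sum_{s=1}^tZ_{s-1}K_{s,t}\zeta_s .
\end{equation}

\section{Products of random Markov operators}\label{sec:products}

Let $\Pi_tu=u-\eta_t(u)$ and $R_{s,t}=\Pi_tK_{s,t}$. Since $R_{s,t}$
annihilates constants, $R_{s,t}R_{r,s}=R_{r,t}$ for $r\leq s\leq t$.
The rate of contraction is measured by
\[
 a_{s,t}=\nm{R_{s,t}},\qquad
 b_t=\sup_{\nm u_\infty\leq1}\nm{R_{0,t}u}.
\]
Qualitative stability of the exact filter is known in great generality
\cite{vH}. We need exponential decay of the operator norms $a_{s,t}$,
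and we prove it directly.

\subsection{Uniform bounds}
Let $\nm u\leq1$ and $T>0$, and put $u''=u1_{\{|u|>T\}}$. Then
$\nm{u''}_{p'}\leq T^{-\alpha}$, so by \eqref{eq:smooth}
\begin{equation}\label{eq:split}
 \nm{u-u''}_\infty\leq T,\qquad \nm{K_tu''}\leq L_tT^{-\alpha}.
\end{equation}
In particular,
\begin{equation}\label{eq:ab}
 a_{0,n}\leq Tb_n+L_1T^{-\alpha}a_{1,n}.
\end{equation}
Let $h_{s,t}=K_{s,t}^*1$. This is a probability density relative to
$\eta_s$.

\begin{lemma}\label{lem:bounds}
Almost surely, the numbers $C_s=\sup_{t\geq s}\nm{K_{s,t}}$ are finite,
$\log C_s+\log L_s=o(s)$, and there is $z_*>0$ such that
$z_*\leq z_t\leq B$ and $\bar f_t\leq B/z_*$ for all $t$ and all
$f\in\cB$.
\end{lemma}

\begin{proof}
The Borel--Cantelli lemma gives $\log L_s=o(s)$. Put
$T_s=(2L_s)^{1/\alpha}$. Markov operators contract the supremum norm,
so \eqref{eq:split} yields
$\nm{K_{s,t}}\leq T_{s+1}+\frac12\nm{K_{s+1,t}}$ for $s<t$. Therefore
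$1\leq C_s\leq1+\sum_{j\geq0}2^{-j}T_{s+1+j}=e^{o(s)}$.

Clearly $K_{0,t}f\leq B$ and $z_0=1$. For $t\geq1$,
\[
 z_t=\iint f(x)\,k_1(x,y)\,h_{1,t}(y)\,\eta_0(dx)\,\eta_1(dy).
\]
The probability density $f\otimes h_{1,t}$ has $L^2$ norm at most
$BC_1$. As $k_1>0$, there is $\delta\in(0,1)$, not depending on $f$ or
$t$, such that this density gives mass at most $1/2$ to
$\{k_1<\delta\}$. Take $z_*=\delta/2$.
\end{proof}

\subsection{Collapse onto the constants}

\begin{lemma}\label{lem:collapse}
Almost surely, $a_{0,n}\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ab} and the bound $a_{1,n}\leq C_1$, it suffices to show
that $b_n\to0$. Let $0\leq u\leq1$ and $u_t=K_{0,t}u$. Fix $n$, and put
$\nu_t=h_{t,n}\eta_t$ for $t\leq n$, so that $\nu_n=\eta_n$ and
$\nu_t(K_tv)=\nu_{t-1}(v)$. The functions
\[
 v_t(y)=\int k_t(x,y)\,(u_{t-1}(x)-u_t(y))^2\,\eta_{t-1}(dx)
\]
satisfy $\Var_{\nu_{t-1}}u_{t-1}=\Var_{\nu_t}u_t+\nu_t(v_t)$. Hence
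\begin{equation}\label{eq:var}
 \sum_{t=1}^n\nu_t(v_t)\leq1,\qquad
 \nm{R_{0,n}u}^2\leq\Var_{\nu_t}u_t\quad(t\leq n).
\end{equation}
The overlap
$\omega_t(y,y')=\int\min(k_t(x,y),k_t(x,y'))\,\eta_{t-1}(dx)$ is
positive, and
\[
 \omega_t(y,y')\,(u_t(y)-u_t(y'))^2\leq2v_t(y)+2v_t(y').
\]
Integrate against $\nu_t\otimes\nu_t$ and use $\nm{h_{t,n}}\leq C_t$.
For any $\delta>0$ this gives
\[
 \Var_{\nu_t}u_t\leq\frac2\delta\,\nu_t(v_t)
 +C_t^2\,\bigl(\eta_t^{\otimes2}\{\omega_t<\delta\}\bigr)^{1/2}.
\]
The last term is stationary in $t$, does not involve $n$ or $u$, and
tends to $0$ with $\delta$. Given $\varepsilon>0$, choose $\delta$ so
that it is below $\varepsilon$ with positive probability. By the
ergodic theorem, the number $j_n$ of times $t\leq n$ at which this
happens tends to infinity. Now \eqref{eq:var} gives
$\nm{R_{0,n}u}^2\leq2/(\delta j_n)+\varepsilon$, uniformly in $u$.
\end{proof}

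\subsection{The exponential rate}
The passage from convergence to exponential convergence in the next
proof is familiar for products of random matrices; compare \cite{BP}.

\begin{proposition}\label{prop:rate}
There are constants $c_0>0$ and $\gamma\in(0,\infty]$ such that, almost
surely,
\begin{equation}\label{eq:half}
 \max_{s\leq n/2}a_{s,n}\leq e^{-c_0n}\quad\text{for all large }n,
\end{equation}
and for $r=1,2,p$,
\begin{equation}\label{eq:rate}
 \lim_{n\to\infty}\frac1n\log a_{0,n}
 =\lim_{n\to\infty}\frac1n\log b_n
 =\lim_{n\to\infty}\frac1n\log\sup_{f\in\cB}\nm{\bar f_n-1}_r=-\gamma .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:collapse} there is $\ell$ such that the event
$\{a_{s,t}\leq1/2\text{ for all }t\geq s+\ell\}$ has positive
probability. By the ergodic theorem there is a constant $c>0$ such
that, for large $n$, this event occurs at times $s_1<\dots<s_j$ in
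$[n/2,n-\ell]$ that are at least $\ell$ apart, with $j\geq cn$. For
$s\leq n/2$ we then have $a_{s,n}\leq a_{s,s_1}2^{-j}\leq C_s2^{-j}$,
which proves \eqref{eq:half}.

The array $\log a_{s,t}$ is stationary and subadditive, and
$a_{0,1}\leq L_1$. By Kingman's subadditive ergodic theorem
\cite{Kingman}, $n^{-1}\log a_{0,n}$ converges almost surely to a
constant $-\gamma$. By \eqref{eq:half}, $\gamma>0$.

We have $b_n\leq a_{0,n}$ and $\bar f_n-1=R_{0,n}f/z_n$, and
\eqref{eq:smooth} gives $\nm{R_{0,n}f}_p\leq2BL_na_{0,n-1}$. This
proves the upper bounds in \eqref{eq:rate}. For the lower bounds we may
assume $\gamma<\infty$. By stationarity,
$a_{1,n}=e^{-\gamma n+o(n)}$. Take $T=e^{\varepsilon n}$ in
\eqref{eq:ab}; the last term is then $o(a_{0,n})$, and since
$\varepsilon>0$ is arbitrary, $b_n\geq e^{-\gamma n+o(n)}$. If
$\nm u_\infty\leq1$ then $1+\frac12\Pi_0u\in\cB$, so the lower bound
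holds for $r=2$, and hence for $r=p$. The case $r=1$ follows from the
interpolation inequality $\nm v\leq\nm v_1^\beta\nm v_p^{1-\beta}$,
where $\beta=\beta(p)\in(0,1)$.
\end{proof}

Since $1\in\cB$ and $\mu_n^1=\eta_n$, the case $r=1$ of \eqref{eq:rate}
is the first assertion of Theorem~\ref{thm:A}.

\section{Forgetting of the initial state}\label{sec:forget}

Fix an environment for which the conclusions of
section~\ref{sec:products} hold; probabilities now refer to the
particles. Put $\theta=1/(2\gamma)$. In sections~\ref{ssec:lin} and
\ref{ssec:profile}, the initial densities $f,f'\in\cB$ may depend on
$N$, and $n=n_N$ satisfies
\begin{equation}\label{eq:time}
 n/\log N\longrightarrow\vartheta\in(0,\infty).
\end{equation}
By Lemma~\ref{lem:bounds} there is a number $H=N^{o(1)}$ that exceeds
$n$, $B/z_*$, and all $L_t$ and $C_t$ with $t\leq n$. Call a random
function $v=v_N$ \emph{negligible} if $N^{1/2+c}\nm v\to0$ in
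probability for some $c>0$.

\subsection{Linearization}\label{ssec:lin}

\begin{lemma}\label{lem:apriori}
Let $\varepsilon>0$ satisfy $(\frac12-2\varepsilon)(1+\alpha)>\frac12$,
and let $\mathcal E_t$ be the event that
$\nm{\zeta_s}\leq N^{-1/2+\varepsilon}$ for $1\leq s\leq t$. Then
$\mathbf P(\mathcal E_n)\to1$. Moreover, for large $N$ and all
$t\leq n$,
\begin{equation}\label{eq:apriori}
 |Z_t-z_t|+\nm{g_t-\bar f_t}\leq N^{-1/2+2\varepsilon}
 \quad\text{on }\mathcal E_t .
\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal E_t$, induction on $s\leq t$ using \eqref{eq:decomp} gives
\[
 |Z_s-z_s|\leq\nm{Z_sg_s-K_{0,s}f}\leq2H^3N^{-1/2+\varepsilon},
 \qquad \frac1{2H}\leq Z_s\leq2H .
\]
Since $Z_t(g_t-\bar f_t)=(Z_tg_t-K_{0,t}f)+(z_t-Z_t)\bar f_t$, this
implies \eqref{eq:apriori}.

The event $\mathcal E_t$ and the density $g_t$ are determined before
the particles $X_t$ are drawn. Apply Lemma~\ref{lem:sampling}
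conditionally, with $u=\bar f_t$, $U=H$ and $e=g_t-\bar f_t$. By
\eqref{eq:apriori} and the choice of $\varepsilon$,
\[
 \EE\bigl[\nm{\zeta_{t+1}}\,1_{\mathcal E_t}\bigr]\leq8H^2N^{-1/2}
 \qquad(t<n).
\]
Markov's inequality and a sum over $t$ give
$\mathbf P(\mathcal E_n^c)\leq8H^3N^{-\varepsilon}$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $\Lambda(W)=\sum_{s=1}^nR_{s,n}\zeta_s^\circ(W)$. Then
$g_n-\bar f_n-\Lambda(W)$ is negligible.
\end{proposition}

\begin{proof}
Applying $\Pi_n$ to \eqref{eq:decomp} gives
\[
 g_n-1=\frac{z_n}{Z_n}(\bar f_n-1)
 +\sum_{s=1}^n\frac{Z_{s-1}}{Z_n}R_{s,n}\zeta_s .
\]
Note that $z_n-z_t=\eta_n(K_{t,n}R_{0,t}f)$. Thus, by \eqref{eq:half}
and \eqref{eq:time}, there is $c>0$ such that for large $N$,
\begin{align*}
 a_{s,n}&\leq N^{-c}&&(s\leq n/2),\\
 \nm{\bar f_t-1}+|z_n-z_t|&\leq N^{-c}&&(n/2-1\leq t\leq n).
\end{align*}
Use Lemma~\ref{lem:apriori} with $\varepsilon<c/4$. Replacing $z_n/Z_n$
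by $1$ in the first term makes a negligible error. The terms with
$s\leq n/2$ have a negligible sum, both here and in $\Lambda(W)$. For
$s>n/2$, the ratios $Z_{s-1}/Z_n$ are within a fixed negative power of
$N$ of $1$ on $\mathcal E_n$; taking $\varepsilon$ smaller if
necessary, we may replace them by $1$ as well.

It remains to consider
$\sum_{s>n/2}R_{s,n}(\zeta_s-\zeta_s^\circ)$. For these $s$,
Lemma~\ref{lem:sampling} and \eqref{eq:apriori} give
\[
 \EE\bigl[\nm{\zeta_s-\zeta_s^\circ}\,1_{\mathcal E_{s-1}}\bigr]
 \leq\frac{2H^{3/2}}{\sqrt N}
 \bigl(N^{-c}+N^{-1/2+2\varepsilon}\bigr)^{\alpha/2}
 +4HN^{-(1/2-2\varepsilon)(1+\alpha)}.
\]
There are at most $H$ terms and $a_{s,n}\leq H$, so the sum is
negligible.
\end{proof}

\subsection{The distance between two particle filters}\label{ssec:profile}

\begin{proposition}\label{prop:profile}
If \eqref{eq:time} holds with $\vartheta\geq\theta$, then
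\[
 \nm{P^f_{N,n}-P^{f'}_{N,n}}_{TV}
 -\erf\Bigl(\sqrt{N/8}\,D_n(f,f')\Bigr)\longrightarrow0 .
\]
\end{proposition}

We first solve the variational problem that defines $D=D_n(f,f')$. We
have $\sigma_n^2(\varphi)=\ip\varphi{\Sigma_n\varphi}$, where
$\Sigma_n=\sum_{s=0}^nR_{s,n}R_{s,n}^*$. On the functions of mean zero,
\begin{equation}\label{eq:Sigma}
 I\leq\Sigma_n\leq\Bigl(\sum_{s\leq n}a_{s,n}^2\Bigr)I .
\end{equation}
Put $\Delta=\bar f'_n-\bar f_n$, $\varphi=\Sigma_n^{-1}\Delta$ and
$\psi_s=R_{s,n}^*\varphi$. Then $\eta_s(\psi_s)=0$, $\psi_n=\varphi$,
$\psi_{s-1}=K_s^*\psi_s$, and
\begin{equation}\label{eq:control}
 \sum_{s=0}^nR_{s,n}\psi_s=\Delta,\qquad
 \sum_{s=0}^n\nm{\psi_s}^2=\ip\Delta\varphi=D^2\leq\nm\Delta^2 .
\end{equation}
Because $\vartheta\geq\theta$, relation \eqref{eq:rate} shows that
$\bar f_n-1$ and $\bar f_n'-1$ have $L^p$ norm at most $N^{-1/2+o(1)}$.
By Lemma~\ref{lem:apriori}, for either initial density and every
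$\varepsilon>0$,
\begin{equation}\label{eq:gn}
 \mathbf P\{\nm{g_n-1}\leq N^{-1/2+\varepsilon}\}\longrightarrow1 .
\end{equation}
For $s<n$, \eqref{eq:smooth} gives $\nm{\psi_s}_p\leq HD$ and
$\nm{R_{s,n}\psi_s}_p\leq2H^2D$. Since
$\psi_n=\Delta-\sum_{s<n}R_{s,n}\psi_s$, it follows that
$\max_{s\leq n}\nm{\psi_s}_p\leq N^{-1/2+o(1)}$. Hence the truncations
$\hat\psi_s=\Pi_s(\psi_s1_{\{|\psi_s|\leq N^{-1/4}\}})$ satisfy,
uniformly in $s$,
\begin{equation}\label{eq:trunc}
 \nm{\hat\psi_s}_\infty\leq2N^{-1/4},\qquad
 \nm{\psi_s-\hat\psi_s}^2\leq N^{(p-2)/4}\nm{\psi_s}_p^p
 \leq N^{-1-(p-2)/4+o(1)}.
\end{equation}

Passing to a subsequence, we may assume that
$\sqrt ND\to\lambda\in[0,\infty]$. The sum
\[
 S=\sum_{s=0}^n\sum_{i=1}^N\hat\psi_s(W_s^i)
\]
has mean $0$, variance $ND^2+o(1)$, and independent, uniformly small
terms. If $\lambda<\infty$, it therefore converges in law to the normal
distribution $\mathcal N(0,\lambda^2)$. We must show that the distance
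tends to $\erf(\lambda/\sqrt8)$, which is the standard normal measure
of $[-\lambda/2,\lambda/2]$.

\begin{proof}[Proof of the lower bound]
We may assume $\lambda>0$. Consider the statistic
$T=\sum_i\hat\psi_n(X_n^i)$. Given $g_n$, the difference
\[
 T-N\ip{g_n-1}{\hat\psi_n}-\sum_i\hat\psi_n(W^i_n)
\]
has mean zero and variance at most
\[
 2N\int\hat\psi_n^2\,|g_n-1|\,d\eta_n
 \leq2N\nm{\hat\psi_n}_\infty\nm{\hat\psi_n}\,\nm{g_n-1}.
\]
This tends to $0$ in probability, by \eqref{eq:gn} and
\eqref{eq:trunc}. The same bounds and Proposition~\ref{prop:linear}
give
\[
 N\ip{g_n-1}{\hat\psi_n}
 =N\ip{\bar f_n}\varphi+N\ip{\Lambda(W)}\varphi+o_P(1).
\]
Moreover,
$N\ip{R_{s,n}\zeta_s^\circ}\varphi=N\ip{\zeta_s^\circ}{\psi_s}
=\sum_i\psi_{s-1}(W^i_{s-1})$. Using \eqref{eq:trunc} once more, we
obtain
\[
 T=N\ip{\bar f_n}\varphi+S+o_P(1).
\]
For the filter started from $f'$, the same formula holds with the
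constant increased by $N\ip\Delta\varphi=ND^2$. Consider the event that
$T$ lies below the midpoint of the two constants. The difference of its
probabilities under the two laws tends to $\erf(\lambda/\sqrt8)$. This
follows from the normal limit if $\lambda<\infty$, and from Chebyshev's
inequality if $\lambda=\infty$.
\end{proof}

The upper bound is a coupling by change of measure, in the sense used
for diffusions in \cite{ATW}.

\begin{proof}[Proof of the upper bound]
We may assume $\lambda<\infty$. For $s\leq n$ draw
$\tilde W^i_s\sim J_{1+\hat\psi_s}(W_s^i,\cdot)$ independently, so that
$\tilde W$ is an independent array with marginals
$(1+\hat\psi_s)\eta_s$. The likelihood ratio of its law to that of $W$,
evaluated at $W$, has logarithm
\[
 \sum_{s,i}\log(1+\hat\psi_s(W^i_s))
 =S-\frac{1+o(1)}2\sum_{s,i}\hat\psi_s(W_s^i)^2
 =S-\frac{\lambda^2}2+o_P(1).
\]
The second moment of this ratio is
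$\prod_s(1+\nm{\hat\psi_s}^2)^N\leq e^{\lambda^2+o(1)}$. Consequently
the total variation distance between the two arrays tends to
$\erf(\lambda/\sqrt8)$. Also, events whose probability tends to $0$ for
$W$ have the same property for $\tilde W$. Both facts persist when
independent auxiliary randomness is adjoined.

Run the construction of section~\ref{ssec:array} from $f$, with
$\tilde W$ in place of $W$ and with fresh auxiliary randomness. Call
the results $\tilde g_t$ and $\tilde X_t$. The construction is a Markov
kernel applied to the array, so
\begin{equation}\label{eq:processing}
 \limsup_{N\to\infty}\nm{\operatorname{Law}(\tilde X_n)-P^f_{N,n}}_{TV}
 \leq\erf(\lambda/\sqrt8).
\end{equation}
Run it also from $f'$ with the array $W$, obtaining $g'_t$ and $X'_t$.
Write $\approx$ for equality up to a negligible function. By
Proposition~\ref{prop:linear} and the preceding paragraph,
\[
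 \tilde g_n\approx\bar f_n+\Lambda(\tilde W),\qquad
 g'_n\approx\bar f'_n+\Lambda(W).
\]
Lemma~\ref{lem:sampling}, with $g=u=1+\hat\psi_{s-1}$ and $U=2$, gives
\[
 \EE\nm{\zeta_s^\circ(\tilde W)-\zeta_s^\circ(W)-K_s\hat\psi_{s-1}}
 \leq3HN^{-1/2}(2N^{-1/4})^{\alpha/2}.
\]
Together with \eqref{eq:trunc} and \eqref{eq:control}, this shows that
\[
 \Lambda(\tilde W)-\Lambda(W)\approx\sum_{s=0}^{n-1}R_{s,n}\psi_s
 =\Delta-\psi_n .
\]
Therefore $\tilde g_n+\hat\psi_n\approx g_n'$.

Now condition on everything up to time $n-1$. The coordinates of $X'_n$
are independent with density $g'_n$. By Lemma~\ref{lem:kernel}, those
of $\tilde X_n$ are independent with density
$\tilde g_n+\hat\psi_n+r$, where
$\nm r\leq2N^{-1/4}\nm{\tilde g_n-1}$. Both $g_n'$ and $\tilde g_n$
satisfy \eqref{eq:gn} for every $\varepsilon>0$. So $r$ is negligible,
and Lemma~\ref{lem:product} shows that the distance between the two
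conditional laws tends to $0$ in probability. Averaging gives
$\nm{\operatorname{Law}(\tilde X_n)-P^{f'}_{N,n}}_{TV}\to0$, and
\eqref{eq:processing} completes the proof.
\end{proof}

\subsection{Cutoff and limit profile}
Since $f$ and $f'$ were allowed to depend on $N$,
Proposition~\ref{prop:profile} is uniform over $\cB$. Also,
\eqref{eq:Sigma}, Lemma~\ref{lem:bounds} and \eqref{eq:rate} give
\begin{equation}\label{eq:Dn}
 n^{-1}\log D_n\longrightarrow-\gamma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The function $d_N$ is nonincreasing, because the transition kernels of
the particle filter do not depend on $f$. Let $\delta>0$. For
$n=\lceil(\theta+\delta)\log N\rceil$ we have $\sqrt ND_n\to0$, so
$d_N(n)\to0$ by Proposition~\ref{prop:profile}.

For the lower bound assume $0<\delta<\theta$, and let
$n=\lfloor(\theta-\delta)\log N\rfloor$. By \eqref{eq:rate} there is
$f\in\cB$ with $\nm{\bar f_n-1}\geq N^{-1/2+\gamma\delta+o(1)}$. By
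Lemma~\ref{lem:apriori}, the event
$\{\nm{g_n-1}>N^{-1/2+\gamma\delta/2}\}$ has probability tending to $1$
when the initial density is $f$, and to $0$ when it is $1$. This event
is determined by $X_{n-1}$, so $d_N(n-1)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It is enough to treat sequences $n=n_N$ for which $n/\log N$ has a
limit $\vartheta\in[0,\infty]$. If $\vartheta=\theta$, apply
Proposition~\ref{prop:profile}. If $\vartheta>\theta$, both terms tend
to $0$, by Theorem~\ref{thm:A} and \eqref{eq:Dn}. Finally, no $D_n$
vanishes, since otherwise all later ones would and $\gamma$ would be
infinite. Hence $\inf_ne^{(\gamma+\varepsilon)n}D_n>0$ for every
$\varepsilon>0$, and if $\vartheta<\theta$ both terms tend to $1$.
\end{proof}

\begin{corollary}\label{cor:window}
Suppose that $\gamma<\infty$, and that either the environment is
constant or the model is strongly mixing. Then almost surely
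$t_N(\varepsilon)-t_N(1-\varepsilon)=O(1)$ for each
$\varepsilon\in(0,1/2)$.
\end{corollary}

\begin{proof}
In both cases $a_{s,t}\leq C\rho^{t-s}$ for some $C$ and $\rho<1$. In
the first case this is \eqref{eq:half}. In the second, the kernels
$k_t$ are uniformly bounded above and below, so each $K_t$ maps $L^2$
to $L^\infty$ and contracts oscillations by a fixed factor. By
\eqref{eq:Sigma} and Lemma~\ref{lem:bounds}, $D_n$ is within constant
factors of $\sup_{f\in\cB}\nm{R_{0,n}f}$. Therefore
$D_{n+j}\leq C'\rho^jD_n$, and Theorem~\ref{thm:B} applies.
\end{proof}

\begin{remark}\label{rem:starts}
\emph{Deterministic initial configurations.} Suppose that
$M_1(x,\cdot)\leq B\eta_1$ for all $x$ in a set $F$. The number $B$ may
depend on the environment, since the exceptional null sets above do not
depend on it. From any configuration in $F^N$, the particles $X_1^i$
are independent with a common density at most $B$. Applying
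Theorem~\ref{thm:A} to the shifted environment shows that all such
configurations are forgotten, uniformly, by time
$(\theta+o(1))\log N$. Under strong mixing one can take $F=E$.
Moreover, by convexity, the worst-case distance over all initial
configurations is at least $d_N(n)$. Thus for strongly mixing models
this worst-case distance, which is the one studied in \cite{KLSV}, also
has a cutoff at $\theta\log N$.
\end{remark}

\section{Hidden Markov models}\label{sec:hmm}

Let $(\xi_t)_{t\in\mathbb Z}$ be a stationary Markov chain with a
positive transition density $q(x,y)$. Given this chain, let the
observations $Y_t$ be independent with positive densities
$\ell(\xi_t,\cdot)$. The joint process is ergodic. Take the
observations as the environment, and put
\[
 G_t=\ell(\cdot,Y_{t-1}),\qquad M_t(x,dy)=q(x,y)\,dy,\qquad
 \eta_t=\mathbf P(\xi_t\in\cdot\mid Y_s,\ s<t).
\]
Bayes' formula gives $\eta_t=\Phi_t(\eta_{t-1})$, and the measures
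$M_t(x,\cdot)$ and $\eta_t$ are equivalent. Let $\bar\ell$ be the
marginal density of $Y_0$, and assume that
\begin{equation}\label{eq:lik}
 \EE\log\frac{\sup_x\ell(x,Y_0)}{\bar\ell(Y_0)}<\infty .
\end{equation}

\begin{lemma}\label{lem:hmm}
Let $\pi$ be the law of $\xi_0$ given $(Y_s)_{s\leq0}$. Under
\eqref{eq:lik}, Hypothesis~\ref{hyp} holds provided that, for some
$p>2$,
\[
 I_p=\int\frac{\int q(x,y)^p\,\pi(dx)}
 {\bigl(\int q(x,y)\,\pi(dx)\bigr)^{p-1}}\,dy
\]
is bounded by a nonrandom constant.
\end{lemma}

\begin{proof}
Since $\pi=G_1\eta_0/\eta_0(G_1)$, we have
$L_1^p\leq(\sup G_1/\eta_0(G_1))^{p-1}I_p$. The number $\eta_0(G_1)$ is
the conditional density of $Y_0$ given the earlier observations,
evaluated at $Y_0$. Hence $\EE[\bar\ell(Y_0)/\eta_0(G_1)]\leq1$, and
\eqref{eq:lik} gives $\EE\log L_1<\infty$.
\end{proof}

\begin{example}[\emph{Bounded drift}]
By Jensen's inequality,
\[
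 I_p\leq\sup_{x,x'}\int q(x,y)^pq(x',y)^{1-p}\,dy .
\]
This is finite for strongly mixing signals. It is also finite for the
signal $\xi_t=b(\xi_{t-1})+\epsilon_t$ on $\mathbb R^d$, where $b$ is
bounded and measurable and the $\epsilon_t$ are independent
nondegenerate Gaussian vectors with a common law. For these signals
both theorems hold for every observation density that satisfies
\eqref{eq:lik}.
\end{example}

We turn to Gaussian autoregressions $\xi_t=A\xi_{t-1}+\epsilon_t$ on
$\mathbb R^d$, where $A$ has spectral radius less than $1$ and the
noise is nondegenerate. After a linear change of coordinates the
$\epsilon_t$ are standard normal. Let $\Gamma$ be the covariance of
$\xi_0$.

\begin{theorem}\label{thm:logconcave}
For such a signal, Hypothesis~\ref{hyp} holds whenever $\ell(x,y)$ is
log-concave in $x$ and satisfies \eqref{eq:lik}. Moreover,
Remark~\ref{rem:starts} applies to every bounded set $F$.
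\end{theorem}

\begin{proof}
We use two facts from \cite{BL}: marginals of log-concave functions are
log-concave, and a law with a log-concave density relative to
$\mathcal N(0,\Gamma)$ has covariance at most $\Gamma$. By the first,
the law of $\xi_0$ given $Y_{-j},\dots,Y_0$ has a log-concave density
relative to $\mathcal N(0,\Gamma)$. By martingale convergence, so does
$\pi$. For $r\geq1$ put
\[
 V_r(y)=-\log\int e^{-r|y-Ax|^2/2}\,\pi(dx).
\]
Then $I_p=(2\pi)^{-d/2}\int\exp\{(p-1)V_1-V_p\}\,dy$. By the first fact
again, $e^{-V_p}$ is a log-concave multiple of the density of
$\mathcal N(0,A\Gamma A^T+I/p)$. Thus $\nabla^2V_p\geq cI$, where
$c=(1+\nm{A\Gamma A^T})^{-1}$. If $V_p$ attains its minimum $v$ at
$y_0$, it follows that
\[
 |\nabla V_p(y)|^2\geq2c\,(V_p(y)-v)\geq c^2|y-y_0|^2 .
\]
Jensen's inequality at $y=A\int x\,\pi(dx)$ and the covariance bound
give $0\leq v\leq\frac p2\operatorname{tr}(A\Gamma A^T)$.

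Let $\EE_y$ be expectation under the law proportional to
$e^{-p|y-Ax|^2/2}\pi(dx)$. Since $\nabla V_p(y)=p\,\EE_y(y-Ax)$,
Jensen's inequality gives
\[
 V_p-V_1=\log\EE_y\,e^{(p-1)|y-Ax|^2/2}
 \geq\frac{p-1}{2p^2}|\nabla V_p|^2\geq\frac{c(p-1)}{p^2}(V_p-v).
\]
Take $p=2+c/8$. As $(p-1)^2/p^2\geq1/4$,
\[
 (p-1)V_1-V_p\leq\frac c8V_p-\frac c4(V_p-v)
 \leq v-\frac{c^2}{16}|y-y_0|^2 .
\]
So $I_p$ has a nonrandom bound, and Lemma~\ref{lem:hmm} applies.

Finally, $\pi$ has a continuous positive density. For $x$ in a bounded
set, it therefore dominates a fixed multiple of the uniform law on the
unit ball about $x$. By Jensen's inequality, the average of
$q(\cdot,y)$ over that ball is at least $e^{-\nm A^2/2}q(x,y)$. Hence
$M_1(x,\cdot)\leq B\eta_1$ on the set, for some finite $B$.
\end{proof}

\begin{example}[\emph{Stochastic volatility and counts}]
Let $d=1$, and let $Y_t$ be either normal with mean $0$ and variance
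$e^{\xi_t}$, or Poisson with mean $e^{\xi_t}$. In both cases $\ell$ is
log-concave in $x$, and Jensen's inequality gives
$-\log\bar\ell(y)\leq C(1+y^2)$. Also $\sup_x\ell(x,y)$ is at most
$1/|y|$ in the first case and at most $1$ in the second. Thus
\eqref{eq:lik} holds and Theorem~\ref{thm:logconcave} applies.
\end{example}

\begin{corollary}\label{cor:kalman}
For the signal of Theorem~\ref{thm:logconcave}, let
$Y_t=\mathsf C\xi_t+\epsilon_t'$, with independent standard normal
noise $\epsilon_t'$. Let $\mathsf P$ be the covariance of $\eta_0$,
which is the steady-state Kalman prediction covariance, and let
$\varrho$ be the spectral radius of the closed-loop matrix
$\mathsf F=A(I+\mathsf P\mathsf C^T\mathsf C)^{-1}$. Then almost surely
\[
 \lim_{N\to\infty}\frac{t_N(\varepsilon)}{\log N}
 =\frac1{2\log(1/\varrho)}\qquad\text{for every }\varepsilon\in(0,1).
\]
\end{corollary}

\begin{proof}
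The likelihood is log-concave and satisfies \eqref{eq:lik}, so we need
only compute $\gamma$. By Bayes' formula, $K_{0,n}u(y)$ is the
expectation of $u(\xi_0)$ given $\xi_n=y$ and $(Y_s)_{s<n}$. Each
one-step backward kernel is Gaussian, with a fixed positive definite
covariance and regression matrix
$\mathsf J=(\mathsf P^{-1}+\mathsf C^T\mathsf C)^{-1}A^T\mathsf P^{-1}
=\mathsf P\mathsf F^T\mathsf P^{-1}$. Writing $m_n$ for the mean of
$\eta_n$, we obtain
\[
 K_{0,n}u(y)=\EE\,u\bigl(c_n+\mathsf J^n(y-m_n)+\chi_n\bigr).
\]
Here $c_n$ depends only on the observations, and $\chi_n$ is a centered
Gaussian vector whose covariance lies between the one-step covariance
and $\mathsf P$. If $\nm u_\infty\leq1$, this function of $y$ is
Lipschitz with constant $O(\nm{\mathsf J^n})$, so
$b_n\leq C\nm{\mathsf J^n}$. Conversely, choose a unit vector $w$ with
$|(\mathsf J^n)^Tw|=\nm{\mathsf J^n}$, and take
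$u(x)=\sin(w\cdot(x-c_n))$. Then $K_{0,n}u(y)$ equals
$\sin(w\cdot\mathsf J^n(y-m_n))$ times a factor bounded away from $0$,
so $b_n\geq c\min(1,\nm{\mathsf J^n})$. By \eqref{eq:rate} and the
spectral radius formula, $e^{-\gamma}=\varrho$.
\end{proof}

\begin{remark}
Our results are asymptotic in $N$, and they concern multinomial
resampling in a stationary environment. The bounds of \cite{KLSV} need
strong mixing but not stationarity. We do not know whether the moment
condition in Hypothesis~\ref{hyp} can be removed.
\end{remark}

\end{document}
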